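\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,url,tikz}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of a `converse'\\ to the Segal--Spie\.z linking lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 3-space the result considered here gives a `converse' to the Conway--Gordon--Sachs Theorem:

{\it Every odd integer is the linking number of two disjoint 3-cycles in some spatial graph $K_6$ whose other nine pairs of disjoint 3-cycles have linking number zero.}

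Karasev and Skopenkov proved this, together with a version for almost embeddings of the Segal--Spie\.z complexes in $\R^{k+\ell+1}$, where $1\le\ell\le k$.
We give a short proof of their theorem: the required map is a restriction of an iterated suspension of one explicit map of four triangles to the plane.
The proof also covers the case $\ell=0$, $k\ge2$, which they left open.
\end{abstract}

\noindent
{\em MSC 2020}: 57Q35, 57K45, 57M15.

\noindent
{\em Keywords:} almost embedding, intrinsic linking, winding number, join, suspension.

\section{Introduction and main result}\label{s:intro}

We recall two intrinsic linking results (Theorem \ref{t:cgs} and Lemma \ref{l:ss}) and state their `converses' (Proposition \ref{p:k6} and Theorem \ref{t:main}).
The purpose of this note is a short explicit proof of Theorem \ref{t:main}.

A {\it singular sphere} in $\R^d$ is a piecewise linear (PL) map of a sphere to $\R^d$.
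Let $\varphi,\psi$ be oriented singular spheres in $\R^d$ whose images are disjoint and whose dimensions add up to $d-1$.
Their {\it linking number} $\lk(\varphi,\psi)$ is the sum of signs of the intersection points of $\psi$ with a general position singular cone over $\varphi$ \cite[\S77]{ST80}.
Its absolute value depends neither on the orientations nor on the order of the spheres.
Homotopies keeping the images disjoint preserve the linking number, so it makes sense for continuous maps too.
For a pair of points and a closed curve in the plane it equals, up to sign, the difference of the winding numbers of the curve around the two points.

\begin{theorem}[Conway--Gordon--Sachs; \cite{CG83, Sa81}]\label{t:cgs}
Every PL embedding $K_6\to\R^3$ takes some two disjoint 3-cycles to curves with odd linking number.
\end{theorem}

One may ask whether `odd' can be strengthened to `$\pm1$', here and in higher dimensions.
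The question arose from a gap in a proof of undecidability of embeddability \cite{FWZ}, see \cite[\S3]{Sk20e}.
Karasev and Skopenkov answered it in the negative.
For graphs their answer is as follows.

\begin{proposition}[{\cite[Proposition 1.2]{KS20}}; proved in \S\ref{s:proofs}]\label{p:k6}
Let $z\ge0$ be an integer.
Then $K_6$ has a PL embedding in $\R^3$ under which

$\bullet$ one pair of disjoint 3-cycles has $|\lk|=2z+1$,

$\bullet$ the other nine pairs have $\lk=0$, and

$\bullet$ all 3-cycles are unknotted.
\end{proposition}

By a {\bf complex} we mean a finite simplicial complex, which we identify with the union of its simplices.
A continuous map of a complex to $\R^d$ is an {\bf almost embedding} if disjoint simplices have disjoint images.

Fix integers $0\le\ell\le k$.
Let $\Delta$ be the simplex with vertices $0,1,\ldots,k+\ell+3$.
Take its two complementary faces
$$A:=\langle0,1,\ldots,\ell+1\rangle\quad\text{and}\quad B:=\langle\ell+2,\ell+3,\ldots,k+\ell+3\rangle.$$
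The {\bf Segal--Spie\.z complex} $F_-=F_{k,\ell,-}$ consists of

$\bullet$ the faces of $\Delta$ that do not contain $0$ and have dimension at most $k$, and

$\bullet$ the faces of $\Delta$, other than $A$, that contain $0$ and have dimension at most $\ell+1$.

\noindent
It contains the disjoint spheres $\Sigma^\ell:=\partial A$ and $\Sigma^k:=\partial B$.
For an almost embedding $f:F_-\to\R^{k+\ell+1}$ write $|\lk f|:=|\lk(f|_{\Sigma^\ell},f|_{\Sigma^k})|$.

\begin{lemma}[{\cite[Lemma 1.4]{SS92}, in the form of \cite[Lemma 1.3]{KS20}}]\label{l:ss}
The number $|\lk f|$ is odd for every PL almost embedding $f:F_-\to\R^{k+\ell+1}$.
\end{lemma}

Theorem \ref{t:cgs} and Lemma \ref{l:ss} serve only as motivation and are not used in the proofs.

\begin{theorem}[proved in \S\ref{s:proofs}]\label{t:main}
Let $0\le\ell\le k$ and $z\ge0$ be integers, with $k+\ell\ge2$.
Then $|\lk f|=2z+1$ for some PL almost embedding $f:F_-\to\R^{k+\ell+1}$.
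\end{theorem}

For $\ell\ge1$ this is the main result of Karasev and Skopenkov \cite[Theorem 1.4]{KS20}.
The case $\ell=0$, $k\ge2$ answers a question from \cite[\S1, Open problems]{KS20}.

Our map is given by two formulas.
Formula \eqref{e:g} defines an almost embedding in the plane of a complex $Q$ with five vertices.
For all $k,\ell$ as in the theorem, $F_-$ lies in an iterated suspension of this same complex $Q$, and formula \eqref{e:f} suspends the planar map.

\subsection*{Open problems}

The assumption $k+\ell\ge2$ is necessary.
For $k=\ell=0$ this is clear, since two pairs of points on a line have $|\lk|\le1$.
For $(k,\ell)=(1,0)$ the complex $F_-$ is $K_5$ without an edge, and Garaev \cite{Ga23} showed that $|\lk f|=1$ for all its almost embeddings in the plane.

Karasev and Skopenkov also ask whether $f$ can be chosen to be an embedding when $1\le\ell\le k$, and note that it can for $k<2\ell$ \cite[\S1]{KS20}.
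We do not settle this question.

\subsection*{More information on earlier proofs}

\begin{remark}\label{r:earlier}
(a) The shortest earlier proof of Theorem \ref{t:main} for $\ell\ge1$ that we know is in \cite[\S2]{KS20} and is based on an idea of F.~Frick.
It starts from a known embedding of $K_6$ and obtains Proposition \ref{p:k6} by a combination of finger moves, keeping track of the linking numbers and of unknottedness.
(See \cite{AKS26} for a recent exposition of these moves.)
Then nine triangles are filled in using the fundamental group of the complement of the unknot.
Finally, there is an induction on $k$ and $\ell$ with two different steps, each using its own decomposition of the complex.
Another proof, for $1<\ell<k$, uses equivariant maps of the deleted product and a disjunction theorem \cite[\S3]{KS20}.

From the first of these proofs we take the idea of raising the dimension by suspending one of the two spheres (Lemma \ref{l:susp}).
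We need neither spatial graphs and knots, nor finger moves, nor the inductive decompositions.
Proposition \ref{p:k6} becomes a corollary of the theorem.

(b) The closest earlier result to our planar Lemma \ref{l:plane} is due to Alkin and Miroshnikov \cite{AM25}.
They construct almost embeddings $K_4\to\R^2$ for which the winding numbers of the four 3-cycles around the opposite vertices are arbitrary integers with odd sum.
They use centrally symmetric pairs of spirals, and they wind an edge around the opposite edge.
Both devices appear in our map, whose restriction to a subgraph $K_4$ realizes the numbers $\pm(2z+1),0,0,0$.
We also need a fifth vertex and four filled triangles, so we prove the lemma directly.

(c) In passing from $Q$ to $F_-$ we replace two vertices by simplices.
This operation is well known as the iterated one-point suspension, or simplicial wedge, see e.g. \cite{JL05}.
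\end{remark}

\section{Proofs of Theorem \ref{t:main} and Proposition \ref{p:k6}}\label{s:proofs}

In a 4-simplex $pqabc$ take the subcomplex
$$Q:=pab\cup qab\cup pac\cup pbc.$$
Equivalently, $Q$ consists of the faces that contain none of $pq$, $qc$, $abc$.
Denote by $C$ the cycle $ab\cup bc\cup ca\subset Q$.

\begin{lemma}\label{l:plane}
For every odd $m>0$ there is a PL almost embedding $g:Q\to\R^2$ such that $|\lk(g|_{\{p,q\}},g|_C)|=m$.
\end{lemma}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.85]
\foreach \mm/\sh in {1/0,3/7.5}{
\begin{scope}[xshift=\sh cm]
\draw[thick] (-2,0)--(3,0);
\draw[thick,blue] plot[domain=0:1,samples=150]
  ({(1+\x)*cos(180*\mm*\x)},{(1+\x)*sin(180*\mm*\x)});
\draw[thick,red] plot[domain=0:1,samples=150]
  ({-(1+\x)*cos(180*\mm*\x)},{-(1+\x)*sin(180*\mm*\x)});
\draw[thick] plot[domain=0:1,samples=150]
  ({2*cos(180*\mm*\x)},{2*sin(180*\mm*\x)});
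\draw[thick,dashed] plot[domain=0:1,samples=150]
  ({(3-\x)*cos(180*\mm*\x)},{(3-\x)*sin(180*\mm*\x)});
\foreach \xx/\nn in {-2/b,-1/c,1/p,2/a,3/q}
  {\node[circle,draw,fill=white,inner sep=0pt,minimum size=11pt] at (\xx,0) {\scriptsize$\nn$};}
\end{scope}}
\end{tikzpicture}
\caption{Images of the edges of $Q$ for $m=1$ and $m=3$.
Each of the edges $pb$ (blue), $ca$ (red), $ab$ (on the circle) and $qb$ (dashed) makes $m$ half-turns.}
\label{f:g}
\end{figure}

\begin{proof}
It suffices to find a continuous $g$, because both properties persist under a close enough PL approximation.
Identify $\R^2$ with $\mathbb C$, and denote by $x_p,x_q,x_a,x_b,x_c$ the barycentric coordinates of $x\in Q$.
Put (see Figure \ref{f:g})
\begin{equation}\label{e:g}
g(x):=\begin{cases}
(2-x_p+x_q)\,e^{\pi imx_b}, & x\in pab\cup qab,\\
-(2-x_c)\,e^{\pi imx_a}, & x\in ac\cup bc.
\end{cases}
\end{equation}
The two domains meet only at $a$ and $b$.
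Since $m$ is odd, both lines give $g(a)=2$ and $g(b)=-2$.
The rest of $Q$ is the interior of the disk $pac\cup pbc$.
Extend $g$ conically from the boundary of this disk, sending the midpoint of $pc$ to $0$.
Then $|g|<2$ in the interior of the disk.

Suppose that $g(x)=g(y)$ for points $x,y$ of disjoint simplices, and let $r:=|g(x)|$.

$\bullet$ If $r>2$, then both simplices contain $q$, which is impossible.

$\bullet$ If $r=2$, then $x,y\in ab$, so $\{x,y\}=\{a,b\}$. But $g(a)\ne g(b)$.

$\bullet$ If $r<2$, then each of the two simplices contains $p$ or $c$.
So we may assume that the simplex of $x$ contains $p$ but not $c$, and that of $y$ contains $c$ but not $p$.
Thus $x\in pab$ and $y\in ac\cup bc$.
From $|g(x)|=|g(y)|$ we get $x_p=y_c$, that is, $x_a+x_b=y_a+y_b$.
Together with $x_ay_a=x_by_b=0$ this forces $x_b=y_a$.
Hence $g(y)=-g(x)\ne0$ by \eqref{e:g}, a contradiction.

So $g$ is an almost embedding.

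The argument of $g$ grows by $\pi m$ from $a$ to $b$, is constant from $b$ to $c$, and grows by $\pi m$ from $c$ to $a$.
Thus $g|_C$ winds $m$ times around $0$.
The curve misses the segment $[0,1]$, so it also winds $m$ times around $g(p)=1$.
Since $|g|\le2$ on $C$, its winding number around $g(q)=3$ is zero.
\end{proof}

The {\it suspension} of a map $\psi:Y\to\R^d$ is the map $S\psi:Y*\{-1,1\}\to\R^d\times\R$ that extends $\psi$ conically and sends the two new vertices to $(0,\pm1)$.
We identify $\R^d$ with $\R^d\times0$.
The following fact is standard.

\begin{lemma}\label{l:susp}
Let $\varphi,\psi$ be disjoint singular spheres in $\R^d$ whose dimensions add up to $d-1$.
Then $\varphi$ and $S\psi$ are disjoint in $\R^{d+1}$, and $|\lk(\varphi,S\psi)|=|\lk(\varphi,\psi)|$.
\end{lemma}

\begin{proof}
Away from the two new vertices, $S\psi$ is the map $(y,t)\mapsto((1-|t|)\psi(y),t)$, where $|t|<1$.
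So up to a homeomorphism of $\R^d\times(-1,1)$ fixed on $\R^d$, it is the product of $\psi$ and the identity of $(-1,1)$.
Hence a general position singular cone over $\varphi$ in $\R^d$ meets $S\psi$ at the same points as it meets $\psi$, and the signs agree up to a common factor.
\end{proof}

Below $S^{n-1}\subset\R^n$ is the sphere $|t_1|+\ldots+|t_n|=1$, which is the join of $n$ pairs of points.
As usual, $S^{-1}$ and the boundary of a point are empty, and $X*\emptyset=X$.

\begin{proof}[Proof of Theorem \ref{t:main}]
{\it Construction of $f$.}
Let $p:=0$ if $\ell\ge1$, and $p:=1$ if $\ell=0$.
Let $a:=\ell+2$ and $b:=\ell+3$.
Write
$$A=p*U\quad\text{and}\quad B=ab*V,$$
where $U$ and $V$ are faces of $\Delta$ of dimensions $\ell$ and $k-1\ge0$.
Then

\smallskip
$(*)$ {\it none of $p*U$, $U*V$, $ab*V$ is a simplex of $F_-$.}
\smallskip

\noindent
For $A$ and $B$ this holds by definition.
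The simplex $U*V$ has dimension $k+\ell$.
If $\ell\ge1$, it does not contain $0$, and $k+\ell>k$.
If $\ell=0$, it contains $0$, and $k+\ell>\ell+1$.

Let $q$ and $c$ be the barycenters of $U$ and $V$.
Since $U=q*\partial U$ and $V=c*\partial V$, we have
$$\Delta=pqabc*\partial U*\partial V,\qquad \Sigma^\ell=\{p,q\}*\partial U,\qquad \Sigma^k=C*\partial V.$$
So each $x\in\Delta$ is a convex combination $\lambda s+\mu u+\nu v$ of points $s\in pqabc$, $u\in\partial U$, $v\in\partial V$, which is unique if we omit the terms with zero coefficients.
Any face of $\Delta$ containing $x$ contains those of $s,u,v$ whose coefficients are non-zero.
If $s\notin Q$, then the smallest face of $pqabc$ containing $s$ contains $pq$, $qc$ or $abc$.
In that case any face of $\Delta$ containing $s$ contains $p*U$, $U*V$ or $ab*V$.
Thus $(*)$ gives
$$F_-\subset Q*\partial U*\partial V.$$
Take $g$ from Lemma \ref{l:plane} for $m=2z+1$, and any PL homeomorphisms $\alpha:\partial U\to S^{\ell-1}$ and $\beta:\partial V\to S^{k-2}$.
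Define $f$ on $F_-$ as the join of these three PL maps:
\begin{equation}\label{e:f}
f(\lambda s+\mu u+\nu v):=\bigl(\lambda g(s),\ \mu\alpha(u),\ \nu\beta(v)\bigr)\in\R^2\times\R^\ell\times\R^{k-1}=\R^{k+\ell+1}.
\end{equation}

{\it Proof that $f$ is an almost embedding.}
Suppose that $f(x)=f(x')$ for points $x=\lambda s+\mu u+\nu v$ and $x'=\lambda's'+\mu'u'+\nu'v'$ of disjoint simplices of $F_-$.
The second component of \eqref{e:f} shows that $\mu=\mu'$.
If $\mu>0$, it also shows that $u=u'$, and then this point lies in both simplices.
Hence $\mu=\mu'=0$, and likewise $\nu=\nu'=0$.
So $x,x'\in Q$ and $g(x)=g(x')$.
The smallest faces of $Q$ containing $x$ and $x'$ lie in the two given simplices, so they are disjoint.
This contradicts Lemma \ref{l:plane}.

{\it Proof that $|\lk f|=2z+1$.}
Identify $\partial U$ and $\partial V$ with $S^{\ell-1}$ and $S^{k-2}$ by $\alpha$ and $\beta$.
By \eqref{e:f}, the map $f|_{\Sigma^\ell}$ is the $\ell$-fold suspension of $g|_{\{p,q\}}$ along the axes of $\R^\ell$, and $f|_{\Sigma^k}$ is the $(k-1)$-fold suspension of $g|_C$ along the axes of $\R^{k-1}$.
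So by Lemma \ref{l:susp} we have $|\lk f|=|\lk(g|_{\{p,q\}},g|_C)|=2z+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:k6}]
Take $f$ from Theorem \ref{t:main} for $k=\ell=1$.
The 1-skeleton of $F_-$ is the graph $K_6$ on the vertices $0,\ldots,5$, and the pair $\{012,345\}$ has $|\lk|=2z+1$.
In any other pair of disjoint 3-cycles, the cycle through $0$ bounds a triangle of $F_-$ disjoint from the second cycle, so $\lk=0$.
A small perturbation turns $f|_{K_6}$ into a PL embedding with a generic plane projection and the same linking numbers.

It remains to unknot the 3-cycles, for which we use the classical trick of descending diagrams.
The linking numbers depend only on the crossings of disjoint edges, so we may reset all the other crossings.
Orient the edges arbitrarily.
Let every edge pass each of its self-crossings first over and then under.
Two adjacent edges lie in exactly one 3-cycle, so crossings of adjacent edges can be set for each 3-cycle separately.
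Choose an edge $e$ of the cycle, and let $e_+$ and $e_-$ be the other edges of the cycle at the initial and at the terminal vertex of $e$.
Put $e_+$ over $e$ and $e_-$, and put $e$ over $e_-$.
Now the cycle has the same diagram as a knot in which $e_+,e,e_-$ are arcs of monotone height, with $e$ descending, that lie in three successively lower horizontal layers and are joined by vertical segments.
The height function on this knot has only one local maximum, so the knot is trivial.
\end{proof}

{\it A star indicates a book or an expository text.}

\end{document}
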